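\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic,enumitem}

\newtheorem{theorem}{Theorem}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\rmax}{r_{\max}}
\newcommand{\pfail}{p_{\mathrm{fail}}}
\newcommand{\bippr}{\texttt{Bidirectional-PPR}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}\ }

\title{Personalized PageRank Estimation: A Proof by Padding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the accuracy theorem of Lofgren, Banerjee and Goel
for bidirectional Personalized PageRank estimation. After a shift and a
rescaling, their estimate is a sum of independent $[0,1]$-valued variables,
some of them constant, whose mean is always large. The theorem is then one
application of the multiplicative Chernoff bound, with no case analysis and
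no variance estimate. The estimator and the number of walks are unchanged,
the hypothesis on the maximum residual is not needed, and the additive error
$2e\delta$ becomes $\epsilon\delta$. We prove every ingredient, as well as the
accompanying running-time bound.
\end{abstract}

\section{Introduction}

Personalized search ranks a result $t$ by how likely a short random walk from
the searcher is to end there. This probability is the Personalized PageRank
(PPR) of $t$, and the basic task is to estimate one such value. Given
\begin{itemize}[nosep,leftmargin=*]
\item a directed graph, possibly weighted,
\item a source distribution $\sigma$ and a target node $t$,
\item a threshold $\delta$ and a tolerance $\epsilon$,
\end{itemize}
we want the PPR $\pi_\sigma(t)$ to relative error $\epsilon$ if it is at least
$\delta$, and to additive error $O(\delta)$ otherwise.

The \bippr{} estimator of Lofgren, Banerjee and Goel~\cite{LBG16} computes part
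of $\pi_\sigma(t)$ exactly and samples the rest. The obstacle in its analysis
is that the sampled part can have a tiny mean, even when $\pi_\sigma(t)$ is
large. A multiplicative Chernoff bound on the samples then says nothing.

Earlier proofs meet this obstacle in one of two ways. The original proof
splits into three cases, adding a second tail bound and a lower bound on the
exactly computed part. Later analyses of bidirectional estimators bound a
second moment and then apply Chebyshev's inequality~\cite{WWWY24,BJ26} or a
Bernstein-type inequality~\cite{FORA}.

Our proof removes the obstacle. Adding a constant to the estimate changes its
mean but not its deviation from that mean. Also, a nonnegative constant is
itself a sum of independent $[0,1]$-valued variables. So we may raise the mean
to $\max\{\pi_\sigma(t),\delta\}$, and then the Chernoff bound is exactly the
statement we want.

What we offer is the proof. The estimator is that of~\cite{LBG16}, padding a
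sum with constants is a standard device, and the sharpened guarantee can also
be reached by the method of~\cite{FORA}. We do not treat the search data
structures in the second half of~\cite{LBG16}.

\head{Contributions:} This note contains:
\begin{itemize}[nosep,leftmargin=*]
\item A proof of the accuracy theorem \cite[Theorem~1]{LBG16} from the PageRank
equation and one Chernoff bound (Theorem~\ref{thm:acc}). It covers every source
distribution and every maximum residual.
\item The average running-time bound \cite[Theorem~2]{LBG16}, with accuracy
guaranteed for all $\delta\in(0,1]$ (Theorem~\ref{thm:time}).
\end{itemize}

\section{Preliminaries}

The graph has node set $V$, with $n$ nodes, $m$ edges and average degree
$\bar d=m/n$. Its edge weights form a row-stochastic matrix $W$, so
$\bar d\ge1$. We write $d^{in}(v)$ for the in-degree of $v$ and $e_v$ for its
indicator vector.

Fix $\alpha\in(0,1)$. A \emph{walk from $\sigma$} starts at a node drawn from
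$\sigma$ and moves according to $W$, stopping with probability $\alpha$ before
each move. Its endpoint has distribution
$\pi_\sigma=\alpha\sum_{k\ge0}(1-\alpha)^k\sigma W^k$, which we call $\pi_s$
when $\sigma=e_s$. Separating the term $k=0$ gives the PageRank equation
\begin{equation}\label{eq:pr}
\pi_\sigma(v)=\alpha\,\sigma(v)+(1-\alpha)\sum_{u}\pi_\sigma(u)W_{uv}.
\end{equation}

Our only tool is the first of the two Chernoff bounds used in~\cite{LBG16}
(see \cite[Theorem~1.1]{DP09}). If $Z$ is a finite sum of independent
$[0,1]$-valued random variables and $0<\epsilon\le1$, then
\begin{equation}\label{eq:chernoff}
\PP\bigl[\,|Z-\EE Z|>\epsilon\,\EE Z\,\bigr]\le2\exp(-\epsilon^2\,\EE Z/3).
\end{equation}
The appendix gives its short proof.

\section{PageRank Estimation}

We recall the estimator, prove that it is accurate, and then bound its cost.

\head{The \bippr{} Algorithm}

\noindent
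Algorithm~\ref{alg} first runs the reverse push procedure of Andersen et
al.~\cite{ABCHMT07}, in any order, until every residual is small. It then
averages the residuals at the endpoints of random walks. We write a push as a
vector update, so that self-loops are allowed.

\begin{algorithm}[ht]
\caption{\bippr{}~\cite{LBG16}}\label{alg}
\begin{algorithmic}[1]
\REQUIRE source $\sigma$, target $t$, threshold $\delta$, maximum residual
$\rmax$, accuracy parameter $c$
\STATE $p\gets0$, \ $r\gets e_t$
\WHILE{some node $v$ has $\rho:=r(v)>\rmax$}
\STATE \emph{Push from $v$:} \ $p\gets p+\alpha\rho\,e_v$, \quad
$r\gets r-\rho\,e_v+(1-\alpha)\rho\,We_v$
\ENDWHILE
\STATE Draw the endpoints $V_1,\dots,V_w$ of $w=\lceil c\,\rmax/\delta\rceil$
independent walks from $\sigma$
\RETURN $\hat\pi=\ip{\sigma}{p}+\frac1w\sum_{i=1}^w r(V_i)$
\end{algorithmic}
\end{algorithm}

\head{Accuracy Analysis}

\begin{theorem}\label{thm:acc}
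Let $\delta>0$, $\rmax>0$, $0<\epsilon\le1$ and $0<\pfail<1$, and put
$c=\frac{3}{\epsilon^2}\ln\frac{2}{\pfail}$. For every source distribution
$\sigma$ and target $t$, Algorithm~\ref{alg} halts, and with probability at
least $1-\pfail$,
\[
|\hat\pi-\pi_\sigma(t)|\le\epsilon\max\{\pi_\sigma(t),\delta\}.
\]
\end{theorem}

Thus the error is at most $\epsilon\,\pi_\sigma(t)$ when
$\pi_\sigma(t)\ge\delta$, and at most $\epsilon\delta<2e\delta$ when
$\pi_\sigma(t)\le\delta$. These are the two conclusions of
\cite[Theorem~1]{LBG16}, with the same $c$ and without its hypothesis
$\rmax>2e\delta/(\alpha\epsilon)$.

\begin{proof}
Write $\pi=\pi_\sigma(t)$.

\emph{The mean.} A push from $v$ keeps $p$ and $r$ nonnegative, and changes
$\ip{\sigma}{p}+\ip{\pi_\sigma}{r}$ by
\[
\rho\Bigl(\alpha\,\sigma(v)-\pi_\sigma(v)
+(1-\alpha)\sum_u\pi_\sigma(u)W_{uv}\Bigr),
\]
which is zero by~\eqref{eq:pr}. So this quantity keeps its initial value
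$\pi_\sigma(t)$, whatever $\sigma$ is. Taking $\sigma=e_v$ shows that
$p(v)\le\pi_v(t)$, and each push from $v$ adds more than $\alpha\rmax$ to
$p(v)$. Hence
\begin{equation}\label{eq:pushes}
\#\{\text{pushes from }v\}\le\frac{\pi_v(t)}{\alpha\rmax}.
\end{equation}
The loop therefore ends, with $0\le r\le\rmax$ and
$\EE\hat\pi=\ip{\sigma}{p}+\ip{\pi_\sigma}{r}=\pi$.

\emph{The deviation.} Let $M=\max\{\pi,\delta\}$ and $N=w/\rmax\ge c/\delta$,
and define
\[
Z\;=\;N(\hat\pi-\pi+M)
\;=\;\sum_{i=1}^w\frac{r(V_i)}{\rmax}\;+\;N\bigl(\ip{\sigma}{p}+M-\pi\bigr).
\]
The last term is a nonnegative constant; cut it into finitely many constants
in $[0,1]$. Then $Z$ is a sum of independent $[0,1]$-valued variables with
$\EE Z=NM\ge c$, and~\eqref{eq:chernoff} gives
\[
\PP\bigl[\,|\hat\pi-\pi|>\epsilon M\,\bigr]
=\PP\bigl[\,|Z-\EE Z|>\epsilon\,\EE Z\,\bigr]
\le2e^{-\epsilon^2c/3}=\pfail.\qedhere
\]
\end{proof}

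\head{Running Time Analysis}

\noindent
We charge unit time for arithmetic, for accessing an edge or an entry of a
sparse vector, for sampling or evaluating $\sigma$, and for one move of a walk.

\begin{theorem}\label{thm:time}
In Theorem~\ref{thm:acc}, suppose $\delta\le1$. Put $L=\ln(2/\pfail)$ and
choose $\rmax=\epsilon\sqrt{\bar d\delta/L}$. For every $\sigma$ and a uniformly
random target $t$, the expected running time of Algorithm~\ref{alg} is
\[
O\Biggl(\sqrt{\frac{\bar d}{\delta}}\;\frac{\sqrt{L}}{\alpha\epsilon}\Biggr).
\]
\end{theorem}

This is the bound of \cite[Theorem~2]{LBG16}, since
$L=\Theta(\log(1/\pfail))$ for $\pfail\le1/2$. The balancing value of $\rmax$
meets the original hypothesis only if
$\delta<\alpha^2\epsilon^4\bar d/(4e^2L)$. With Theorem~\ref{thm:acc}, the
accuracy and time bounds hold together without that restriction.

\begin{proof}
Let $B=\epsilon^{-1}\sqrt{\bar dL/\delta}\ge\sqrt{\ln2}$, so that
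$\bar d/\rmax=B$ and $w=\lceil3B\rceil$. A walk visits $1/\alpha$ nodes in
expectation, so the walks cost $O(B/\alpha)$.

Keep a list of the nodes whose residual exceeds $\rmax$. A push from $v$ then
costs $O(1+d^{in}(v))$, which also pays for the term of $v$ in
$\ip{\sigma}{p}$. By~\eqref{eq:pushes} and $\sum_t\pi_v(t)=1$, the average cost
of the pushes is at most a constant times
\[
\frac1n\sum_t\sum_v\bigl(1+d^{in}(v)\bigr)\frac{\pi_v(t)}{\alpha\rmax}
=\frac{1+\bar d}{\alpha\rmax}\le\frac{2B}{\alpha}.\qedhere
\]
\end{proof}

\head{Extensions}
The deviation step needs only that $\hat\pi$ is unbiased, that $p\ge0$, and
that $0\le r\le\rmax$. It never uses the size of a push. It therefore also
covers the dynamically balanced version in~\cite{LBG16}, which stops pushing
according to the time spent. Condition on the reverse phase and let $\rmax$ be
the largest remaining residual; if that is zero, $\ip{\sigma}{p}$ is already
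exact.

\section{Related Work}

\noindent\textbf{Prior proofs of accuracy}\
We know of three earlier routes. Each starts from the unbiasedness of the
estimator, as ours does, and then needs steps that padding makes unnecessary.
\begin{itemize}[leftmargin=*]
\item \emph{Cases.} The proof in~\cite{LBG16}, repeated in~\cite{Lof15},
compares both $\EE\,r(V_i)$ and $\pi_s(t)$ with $\delta$. Small means require a
second Chernoff bound. The case $\EE\,r(V_i)<\delta<\pi_s(t)$ further requires
the hypothesis on $\rmax$ and the fact that $p(s)>0$ implies
$p(s)\ge\alpha\rmax$. That fact does not pass to source distributions, since
$\ip{\sigma}{p}$ can be positive and arbitrarily small. The undirected analogue
in~\cite{LBG15} has two cases and two tail bounds, and obtains the weaker error
$\max\{\epsilon\pi_s(t),2e\delta\}$.

\item \emph{Variance and Chebyshev.} Wang, Wei, Wen and Yang~\cite{WWWY24} and
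Bertram and Jensen~\cite{BJ26} bound the variance of the estimator. This is
short when the failure probability is constant, but for the plain average it
calls for a number of walks proportional to $1/\pfail$. Recovering the
logarithm takes a median of repeated runs, which changes the estimator and
needs a tail bound of its own.

\item \emph{Second moment and Bernstein.} The closest work is the analysis of
the forward-push estimator FORA~\cite[Lemmas~3.2 and~3.3]{FORA}. It bounds the
second moment of the samples by their mean, bounds that mean using the PPR
value, inserts the result into a Bernstein-type inequality, and simplifies the
exponent for relative and for absolute error. Transferred to \bippr{}, it gives
Theorem~\ref{thm:acc}, with the slightly better constant $2+2\epsilon/3$ in
place of $3$. It is the shortest earlier route to the full theorem that we
know. Padding replaces those steps by the definition of $Z$, and needs only the
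more elementary inequality~\eqref{eq:chernoff}.
\end{itemize}

\noindent\textbf{Sources of the ingredients}\
The conserved quantity in our first step is the push invariant of Andersen et
al.~\cite{ABCHMT07}, who also count pushes as in~\eqref{eq:pushes}. The
averaging over targets is due to Lofgren and Goel~\cite{LG13}. The error
criterion $\epsilon\max\{\pi,\delta\}$ is used by Bertram et
al.~\cite{BJTWY25}. Raising the mean of a sum by adding constant summands is
folklore; see Doerr~\cite[Section~10.1.8]{Doe18} on Chernoff bounds with an
estimate in place of the expectation. Our contribution is to notice that this
device, applied to the whole estimate, gives both conclusions of the accuracy
theorem at once. We have not seen it used for this purpose.

\appendix
\section{Proof of the Chernoff Bound}

This is the standard exponential-moment argument. Let $Z=\sum_jZ_j$, with the
$Z_j$ independent and in $[0,1]$. Put $\mu=\EE Z$ and
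$\lambda=\pm2\epsilon/3$. For $|x|\le1$, the power series gives
$e^x\le1+x+(e-2)x^2\le1+x+\frac34x^2$. Since $Z_j^2\le Z_j$,
\[
\EE\,e^{\lambda Z_j}\le1+(\lambda+\epsilon^2/3)\,\EE Z_j
\le\exp\bigl((\lambda+\epsilon^2/3)\,\EE Z_j\bigr).
\]
Multiplying over $j$ yields $\EE\,e^{\lambda(Z-\mu)}\le e^{\epsilon^2\mu/3}$. If
$|Z-\mu|>\epsilon\mu$, then $\lambda(Z-\mu)>2\epsilon^2\mu/3$ for one of the two
signs of $\lambda$. By Markov's inequality, each of these two events has
probability at most $e^{-\epsilon^2\mu/3}$. This proves~\eqref{eq:chernoff}.
\qed

\end{document}
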